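\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{A Deterministic Threshold for Weighted Envy-Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Envy-free allocations of indivisible items are known to exist in large random instances.
We determine how small the items must be for such allocations to exist in \emph{every} instance in which the agents disagree.
Suppose that $n$ agents have weights summing to $1$, and that each agent's additive utilities sum to $1$.
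We show that if any two utility vectors have total variation distance at least $\delta$, and no item is worth more than $c\,\delta^2w_{\min}/\log n$ to anyone, then an exactly weighted envy-free allocation exists and can be found efficiently.
For each fixed $\delta\le1/7$, this is optimal up to a constant factor for every weight vector.
We also prove a Euclidean version that allows any mixture of goods and chores.
For equal weights, it improves the factor $n^3$ in the best known condition to $n\log n$, which is optimal at every scale of disagreement.
\end{abstract}

\section{Introduction}

A basic standard for dividing resources is \emph{envy-freeness}: nobody should prefer another agent's bundle to her own.
When the resources are $m$ indivisible items and there are $n$ agents, this standard cannot always be met.
Asymptotic fair division explains why failure is nevertheless rare.
\citet{DGKPS14} proved that random additive utilities admit an envy-free allocation with high probability once $m=\Omega(n\log n)$.
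For independent utilities with a common density bounded above and below, \citet{MS21} lowered this to $\Omega(n\log n/\log\log n)$.

Agents often have unequal entitlements, in which case bundles are compared per unit of weight.
\citet{MSY25} extended the latter bound to weights with bounded ratio.
They also found the threshold for two agents with an arbitrary ratio, and asked what happens when the number of agents and the ratio grow together.

These theorems describe distributions, whereas in an application we are handed a single instance.
Its utilities may be correlated in any way, each agent may care about only a small part of the items, and the values may span many orders of magnitude.
Two obstacles to envy-freeness are evident in such an instance.
An item may be too valuable, and two agents may have the same preferences, so that their bundles must tie exactly.
How small must the items be, and how different the agents, before no obstacle remains?

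\subsection{Our Results}

We normalize the weights to sum to $1$ and place no restriction on their ratios.
Our existence results are constructive.

In Section~\ref{sec:goods}, we consider goods.
Scale each agent's total utility to $1$, let $\eps$ be the largest utility of a single item, and let $\delta$ be the smallest total variation distance between two agents.
Our main result is that a weighted envy-free allocation exists whenever
\[
\eps\le c\cdot\frac{\delta^2\,w_{\min}}{\log n},
\]
where $c>0$ is an absolute constant.
Nothing else is assumed about the utilities, and the number of items plays no role.
In fact, $\delta^2$ may be replaced by a relative entropy that is at least as large.
As a consequence, we obtain an explicit bound for random utilities with arbitrary correlations among agents, valid for all weight vectors simultaneously.

In Section~\ref{sec:mixed}, we allow utilities of either sign and scale them to unit Euclidean length.
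If the vectors are at pairwise distance at least $\theta$ and their entries have absolute value at most $\eps$, then $\theta^2=\Omega(\eps^2\log n/w_{\min})$ suffices.
For equal weights, this reads $\theta^2=\Omega(\eps^2n\log n)$, compared with the condition $\theta^2=\Omega(\eps^2n^3)$ obtained for goods by \citet{GMP25}.

In Section~\ref{sec:lower}, we prove matching lower bounds.
For \emph{every} weight vector on at least $64$ agents, there is an instance with $\delta\ge1/7$ and $\eps\le9w_{\min}/\log n$ that has no weighted envy-free allocation.
Thus, for fixed $\delta\le 1/7$, the critical item size is $\Theta(w_{\min}/\log n)$.
For equal weights, the relative entropy and Euclidean conditions remain optimal however small the disagreement is.
One gap remains: if disagreement is measured by total variation and $\delta\to0$, we show only that the best exponent of $\delta$ lies between $3/2$ and $2$.

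A common route to envy-freeness is to find a fractional allocation in which everyone prefers her own share by a large margin, and then round it.
A margin alone cannot give our bounds, since even a margin of $n^{\Omega(1)}$ items need not imply that an envy-free allocation exists (Proposition~\ref{prop:margin}).
Instead, we round so that each agent's value for her \emph{own} bundle barely changes.
The error that agent $i$ sees in agent $j$'s bundle then comes only from their disagreement.
We design the fractional allocation so that the same disagreement creates enough margin to pay for this error.

\subsection{Further Related Work}

\citet{GMV23} showed that agents with distinct preferences can be given an envy-free allocation if every item has sufficiently many copies.
\citet{GMP25} made this quantitative.
They introduced a fractional rule whose margin is proportional to the squared Euclidean distance, and rounded a vertex of a linear program at a loss of $O(n^2)$ items.
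We use a weighted form of their rule in Section~\ref{sec:mixed}.
Both papers also treat groups of identical agents, which we do not.

The closest result to our main theorem is due to \citet{GNS25}.
They gave a truthful-in-expectation mechanism that finds a weighted envy-free allocation for correlated random utilities when $m=\Omega(\log n/w_{\min})$.
Their analysis uses deterministic properties of typical instances, and in our terms it covers the case where $\delta$ is constant and $\eps=O(1/m)$.
The idea of combining logarithmic bids with Pinsker's inequality appears in their work.
Allocation rules built from scoring rules were studied earlier by \citet{FWVP24}.
Other stochastic results concern divisibility \citep{MS20}, asymmetric agents \citep{BG22}, smoothed utilities \citep{BFGP22}, chores \citep{MS25}, and noisy estimates of utilities \citep{DHMPSV26}.

Our rounding lemma is a variant of the sub-isotropic rounding of \citet{Ban19}, which adds concentration bounds to iterated rounding in the style of \citet{BF81}.
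To make the bounds hold with certainty, we use a potential function as in \citet{LRR17} and \citet{BLV22}.

\section{Preliminaries}

Let $N=\{1,\dots,n\}$ be a set of $n\ge2$ agents and $M$ a set of $m\ge1$ items.
Agent $i$ has a weight $w_i>0$, where $\sum_iw_i=1$, and a nonzero utility vector $u_i\in\R^M$.
Write $w_{\min}=\min_iw_i$ and $w_{ij}=\min(w_i,w_j)$.
For a vector $v\in\R^M$ and a set $S\subseteq M$, let $v(S)=\sum_{g\in S}v(g)$, so that $u_i(S)$ is agent $i$'s utility for $S$.
The items are \emph{goods} if all utilities are nonnegative.
We write $\one_S$ for the indicator vector of $S$ and $\one$ for $\one_M$.
Logarithms are natural unless a base is shown.

An \emph{allocation} $A=(A_1,\dots,A_n)$ is a partition of $M$.
It is \emph{weighted envy-free (WEF)} if $u_i(A_i)/w_i\ge u_i(A_j)/w_j$ for all $i,j$.
This property is unaffected by multiplying any $u_i$ by a positive number.
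A \emph{fractional allocation} $x$ consists of nonnegative vectors $x_1,\dots,x_n\in\R^M$ with sum $\one$.
Its \emph{margins} are
\[
\gamma_{ij}(x)=\frac{\ip{u_i}{x_i}}{w_i}-\frac{\ip{u_i}{x_j}}{w_j}.
\]
We identify $A$ with the vectors $X_i=\one_{A_i}$.
Then $A$ is WEF exactly when all its margins are nonnegative, and for any $x$,
\begin{equation}\label{eq:error}
\gamma_{ij}(A)=\gamma_{ij}(x)+\frac{\ip{u_i}{X_i-x_i}}{w_i}-\frac{\ip{u_i}{X_j-x_j}}{w_j}.
\end{equation}
Running times count operations on real numbers, including square roots, logarithms, and exponentials.
We do not optimize constants.

We use two standard inequalities.

\begin{lemma}[Pinsker's inequality]\label{lem:pinsker}
For probability vectors $P$ and $Q$ on $M$, we have $\sum_gP(g)\log\frac{P(g)}{Q(g)}\ge\frac12\|P-Q\|_1^2$.
\end{lemma}

\begin{lemma}[Chernoff bound]\label{lem:chernoff}
If $Z$ is a sum of independent $[0,1]$-valued random variables and $\zeta\in(0,1]$, then $\Pr[Z\ge(1+\zeta)\E Z]\le e^{-\zeta^2\E Z/3}$ and $\Pr[Z\le(1-\zeta)\E Z]\le e^{-\zeta^2\E Z/2}$.
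\end{lemma}

Next is our rounding lemma, whose proof is deferred to Appendix~\ref{app:rounding}.
A \emph{test} is a pair $(j,h)$ with $j\in N$ and $h\in[-1,1]^M$.
Throughout, let $\Lambda=68\log n+8$.

\begin{lemma}\label{lem:rounding}
Suppose we are given a fractional allocation $x$, at most $n^2$ tests, and for each agent a partition of $M$ into \emph{cells}.
In expected polynomial time, we can sample an allocation $X$ with $\E X=x$ that always has the following properties.
\begin{enumerate}
\item[(a)] For every agent $j$ and each of her cells $S$,
\[
\Bigl|\sum_{g\in S}u_j(g)\bigl(X_j(g)-x_j(g)\bigr)\Bigr|\le8\max_{g\in S}|u_j(g)|.
\]
\item[(b)] For every test $(j,h)$, we have $\ip{h}{X_j-x_j}\le\sum_gx_j(g)h(g)^2+\Lambda$.
\end{enumerate}
\end{lemma}

\section{Weighted Envy-Freeness for Goods}\label{sec:goods}

In this section, the items are goods and $u_i(M)=1$ for every $i$.
Items that nobody values can be assigned arbitrarily, so we assume that there are none.
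Define the average valuation
\[
p=\sum_{i\in N}\frac{w_i+1/n}{2}\,u_i,
\]
which is a positive probability vector.
We measure the disagreement between agents $i$ and $j$ by
\[
\delta_{ij}=\frac12\|u_i-u_j\|_1
\qquad\text{and}\qquad
D_{ij}=\sum_{g\in M}\bigl(u_i(g)+p(g)\bigr)\log\frac{u_i(g)+p(g)}{u_j(g)+p(g)}.
\]
Lemma~\ref{lem:pinsker}, applied to $(u_i+p)/2$ and $(u_j+p)/2$, gives $D_{ij}\ge\delta_{ij}^2$.

\begin{theorem}\label{thm:goods}
Suppose that $u_i(M)=1$ and $0\le u_i(g)\le\eps$ for all $i$ and $g$.
In expected polynomial time, we can find an allocation $A$ such that for all $i\ne j$,
\[
\gamma_{ij}(A)\ge\frac{D_{ij}}7-\frac{10^4\,\eps\log n}{w_{ij}}.
\]
In particular, $A$ is WEF if $D_{ij}\ge10^5\eps\log n/w_{ij}$ for all $i\ne j$, and hence also if $\delta_{ij}^2\ge10^5\eps\log n/w_{ij}$ for all $i\ne j$.
\end{theorem}

\subsection{The Fractional Allocation}

Each agent is assigned a vector of \emph{bids}, and she receives more than her proportional share of an item when her bid for it is above average.
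A logarithmic bid creates the margin $D_{ij}$.
However, it may give an agent about $\log n$ times her share of an item that few others want, which makes rounding noisier.
We therefore sort the items into levels by their average value, and add a further bid for each level to pay for this noise.

The definition of $p$ implies that
\begin{equation}\label{eq:p}
p(g)\le\eps,\qquad \sum_iw_iu_i(g)\le2p(g),\qquad u_i(g)\le2np(g).
\end{equation}
Let $K=\lceil\log_8n\rceil$.
The \emph{level} of item $g$ is the largest $k\in\{0,\dots,K\}$ such that $p(g)\le8^{-k}\eps$.
Let $M_k$ be the set of items of level $k$.
For $g\in M_k$, we have $u_i(g)/p(g)\le8^{k+1}$.
Indeed, this follows from $p(g)>8^{-k-1}\eps$ if $k<K$, and from \eqref{eq:p} if $k=K$.

\paragraph{Logarithmic bids.}
Let $\ell_i(g)=\log(1+u_i(g)/p(g))$ and $b_i^*=\ell_i+\ip{p}{\ell_i}\one$.
Since $u_i(M)=1$,
\begin{equation}\label{eq:logmargin}
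\ip{u_i}{b_i^*-b_j^*}=\ip{u_i+p}{\ell_i-\ell_j}=D_{ij}.
\end{equation}
From $\ell_i(g)\le u_i(g)/p(g)$, we get $\ip{p}{\ell_i}\le1$ and $\sum_iw_i\ell_i(g)\le2$.
Also, for $g\in M_k$, we have $\ell_i(g)\le(k+1)\log9\le3\cdot2^k$.

\paragraph{Level bids.}
For each $k\in\{0,\dots,K\}$, let $y_i^k$ be the vector with one coordinate equal to $4^{-k}$, followed by the coordinates $u_i(g)/\sqrt\eps$ for $g\in M_k$.
Let $R_i^k=\|y_i^k\|_2$.
As $\sum_gu_i(g)^2\le\eps$, we have $4^{-k}\le R_i^k\le\sqrt2$.
Define
\[
b_i^k=\frac{2^k}{R_i^k}\Bigl(16^{-k}\,\one+\frac{u_i\one_{M_k}}{\eps}\Bigr),
\]
where $u_i\one_{M_k}$ is the coordinatewise product.
Then $\ip{u_i}{b_j^k}=2^k\ip{y_i^k}{y_j^k}/R_j^k$.
Writing $t_{ij}^k=R_i^k/R_j^k$ and $G_{ij}^k=\ip{u_i}{b_i^k-b_j^k}$, we obtain
\begin{equation}\label{eq:levelmargin}
G_{ij}^k=\frac{2^k}{2R_i^k}\,\bigl\|y_i^k-t_{ij}^ky_j^k\bigr\|_2^2
\ge\frac{2^k}{2\eps R_i^k}\sum_{g\in M_k}\bigl(u_i(g)-t_{ij}^ku_j(g)\bigr)^2.
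\end{equation}

\paragraph{Combining the bids.}
Let $b_i=b_i^*+\sum_{k=0}^Kb_i^k$ and $\bar b=\sum_iw_ib_i$, and set
\[
x_i=w_i\Bigl(\one+\frac{b_i-\bar b}{7}\Bigr).
\]

\begin{lemma}\label{lem:fractional}
The vectors $x_i$ form a fractional allocation with $\gamma_{ij}(x)=\frac17\bigl(D_{ij}+\sum_kG_{ij}^k\bigr)$.
Moreover, for all $i,j\in N$ and $g\in M_k$,
\begin{equation}\label{eq:density}
\frac{x_j(g)}{w_j}\le\frac{2^k}{R_i^k}\Bigl(3+\frac{t_{ij}^ku_j(g)}{\eps}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $\one$ in the definition of $b_j^k$ is at most $2^k4^k16^{-k}=2^{-k}$, so these coefficients sum to at most $2$.
Hence, for $g\in M_k$,
\begin{equation}\label{eq:bid}
0\le b_j(g)\le\ell_j(g)+3+\frac{2^ku_j(g)}{\eps R_j^k}.
\end{equation}
Averaging with weights $w_j$ and using \eqref{eq:p}, we get $\bar b(g)\le2+3+2\cdot8^kp(g)/\eps\le7$.
Thus the vectors $x_j$ are nonnegative, and they sum to $\one$ by the definition of $\bar b$.
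The formula for the margins follows from $\gamma_{ij}(x)=\ip{u_i}{b_i-b_j}/7$ and \eqref{eq:logmargin}.

Next, \eqref{eq:bid} and $\ell_j(g)\le3\cdot2^k$ give
\[
\frac{x_j(g)}{w_j}\le1+\frac{b_j(g)}7\le2\cdot2^k+\frac{2^ku_j(g)}{\eps R_j^k}.
\]
This implies \eqref{eq:density}, because $2\le3/R_i^k$ and $1/R_j^k=t_{ij}^k/R_i^k$.
\end{proof}

\subsection{Rounding}

For each pair $i\ne j$, we will split $u_i$ into two parts.
The first is a multiple of $u_j$ on each of $j$'s cells, so Lemma~\ref{lem:rounding}(a) controls it.
The second is handled by Lemma~\ref{lem:rounding}(b), at a cost covered by the terms $G_{ij}^k$.

\begin{proof}[Proof of Theorem~\ref{thm:goods}]
The cells of agent $j$ are the nonempty sets among $\{g:u_j(g)=0\}$ and
\[
S_j^{k,r}=\{g\in M_k:2^r\le u_j(g)<2^{r+1}\},\qquad 0\le k\le K,\quad r\in\mathbb Z.
\]
For an ordered pair $i\ne j$, call $S_j^{k,r}$ \emph{low} if $t_{ij}^k2^r\le2\eps$, and \emph{high} otherwise.
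Define $\varphi_{ij}(g)=t_{ij}^ku_j(g)$ if $g$ lies in a low cell $S_j^{k,r}$, and $\varphi_{ij}(g)=0$ for all other items.
Let $\psi_{ij}=u_i-\varphi_{ij}$.
Since $0\le\varphi_{ij}(g)\le4\eps$, we have $|\psi_{ij}(g)|\le4\eps$.

Apply Lemma~\ref{lem:rounding} to $x$ with these cells and with the tests $(j,\psi_{ij}/(100\eps))$ for all $i\ne j$.
Let $A$ be the resulting allocation.
Fix $i\ne j$, and drop these subscripts from $t^k$, $G^k$, $\varphi$, and $\psi$.
We bound the errors in \eqref{eq:error}.

First, every nonempty cell $S_i^{k,r}$ has $2^r\le\eps$.
By Lemma~\ref{lem:rounding}(a) and a geometric sum,
\begin{equation}\label{eq:own}
|\ip{u_i}{X_i-x_i}|\le\sum_{k=0}^K\ \sum_{r:\,2^r\le\eps}8\cdot2^{r+1}\le32(K+1)\eps.
\end{equation}
In the same way, summing over the low cells of agent $j$,
\begin{equation}\label{eq:phi}
|\ip{\varphi}{X_j-x_j}|\le\sum_{k=0}^K\ \sum_{r:\,t^k2^r\le2\eps}8t^k2^{r+1}\le64(K+1)\eps.
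\end{equation}

It remains to consider $\psi$.
For $g\in M_k$, put $s=t^ku_j(g)/\eps$.
We claim that
\begin{equation}\label{eq:pointwise}
(3+s)\,\psi(g)^2\le7\bigl(u_i(g)-t^ku_j(g)\bigr)^2.
\end{equation}
If $u_j(g)=0$ or $g$ lies in a low cell, then $s<4$ and $\psi(g)=u_i(g)-t^ku_j(g)$, so \eqref{eq:pointwise} holds.
If $g$ lies in a high cell, then $s>2$ and $0\le\psi(g)=u_i(g)\le\eps$, while $t^ku_j(g)-u_i(g)\ge(s-1)\eps$.
In this case, \eqref{eq:pointwise} follows from $3+s\le5(s-1)^2$.

Combining \eqref{eq:density}, \eqref{eq:pointwise}, and \eqref{eq:levelmargin}, we have
\[
\sum_{g\in M_k}\frac{x_j(g)}{w_j}\,\psi(g)^2
\le\frac{7\cdot2^k}{R_i^k}\sum_{g\in M_k}\bigl(u_i(g)-t^ku_j(g)\bigr)^2\le14\eps G^k.
\]
Lemma~\ref{lem:rounding}(b) therefore yields
\begin{equation}\label{eq:psi}
\frac{\ip{\psi}{X_j-x_j}}{w_j}
\le\frac1{100\eps}\sum_g\frac{x_j(g)}{w_j}\psi(g)^2+\frac{100\eps\Lambda}{w_j}
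\le\frac17\sum_kG^k+\frac{100\eps\Lambda}{w_j}.
\end{equation}

Finally, substitute \eqref{eq:own}, \eqref{eq:phi}, and \eqref{eq:psi} into \eqref{eq:error}.
By Lemma~\ref{lem:fractional}, the terms $G^k$ cancel, leaving
\[
\gamma_{ij}(A)\ge\frac{D_{ij}}7-\frac{\bigl(96(K+1)+100\Lambda\bigr)\eps}{w_{ij}}.
\]
Since $K+1\le\frac12\log n+2$ and $n\ge2$, we have $96(K+1)+100\Lambda\le6848\log n+992\le10^4\log n$.
This completes the proof.
\end{proof}

\subsection{Asymptotic Result}

We now return to random utilities.
For constant $\mu$ and $\delta$ and a given weight vector, the order of the following bound is due to \citet{GNS25}.
Here, both parameters may depend on $n$, and the weights may be chosen after the utilities are revealed.

\begin{corollary}\label{cor:random}
Let $\mu,\delta\in(0,1]$.
Let $U$ be a random vector in $[0,1]^n$ with means $\mu_i\ge\mu$ such that $\E|U_i/\mu_i-U_j/\mu_j|\ge2\delta$ for all $i\ne j$.
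Suppose that the agents' utilities for each item $g$ form an independent copy $U(g)$ of $U$.
With probability at least $1-1/n$, a WEF allocation exists for every weight vector satisfying
\[
m\ge\frac{10^7\log n}{\mu\,\delta^2\,w_{\min}}.
\]
\end{corollary}

\begin{proof}
We may assume that $m\mu\delta^2\ge10^7\log n$.
Let $Z_i=\sum_gU_i(g)$.
By Lemma~\ref{lem:chernoff}, except with probability $2ne^{-m\mu\delta^2/48}+n^2e^{-m\mu\delta/4}\le1/n$, we have for all $i\ne j$ that
\[
\Bigl|\frac{Z_i}{m\mu_i}-1\Bigr|\le\frac\delta4
\qquad\text{and}\qquad
\sum_g\Bigl|\frac{U_i(g)}{m\mu_i}-\frac{U_j(g)}{m\mu_j}\Bigr|\ge\delta.
\]
On this event, the normalized vector $u_i=(U_i(g)/Z_i)_g$ is within $\ell_1$-distance $\delta/4$ of $(U_i(g)/(m\mu_i))_g$.
Hence $\delta_{ij}\ge\delta/4$, and Theorem~\ref{thm:goods} applies with $\eps=2/(m\mu)$.
\end{proof}

\section{Goods and Chores}\label{sec:mixed}

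In this section, utilities may have either sign.
As $u_i(M)$ may be zero, we normalize so that $\|u_i\|_2=1$, and let $\theta_{ij}=\|u_i-u_j\|_2$.
The following theorem also lets us use the margins of any fractional allocation that gives nobody more than twice her share of an item.

\begin{theorem}\label{thm:mixed}
Suppose that $\|u_i\|_2=1$ and $|u_i(g)|\le\eps$ for all $i$ and $g$.
Let $z$ be a fractional allocation with $z_i(g)\le2w_i$ for all $i$ and $g$.
In expected polynomial time, we can find an allocation $A$ such that for all $i\ne j$,
\[
\gamma_{ij}(A)\ge\frac{\gamma_{ij}(z)}2+\frac{\theta_{ij}^2}{16\eps}-\frac{3000\,\eps\log n}{w_{ij}}.
\]
In particular, taking $z_i=w_i\one$, a WEF allocation exists if $\theta_{ij}^2\ge10^5\eps^2\log n/w_{ij}$ for all $i\ne j$.
\end{theorem}

\begin{proof}
Let $\bar u=\sum_iw_iu_i$ and $y_i=w_i\bigl(\one+(u_i-\bar u)/(2\eps)\bigr)$.
Then $y$ is a fractional allocation with $y_i(g)\le2w_i$, and
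\[
\gamma_{ij}(y)=\frac{\ip{u_i}{u_i-u_j}}{2\eps}=\frac{\theta_{ij}^2}{4\eps}.
\]
Apply Lemma~\ref{lem:rounding} to $x=(y+z)/2$, with the single cell $M$ for each agent and the tests $(j,(u_i-u_j)/(32\eps))$ for $i\ne j$.
Part (a) gives $|\ip{u_j}{X_j-x_j}|\le8\eps$ for every $j$.
Since $x_j(g)\le2w_j$, part (b) gives
\[
\ip{u_i-u_j}{X_j-x_j}\le\frac{w_j\theta_{ij}^2}{16\eps}+32\eps\Lambda.
\]
Writing $u_i=u_j+(u_i-u_j)$ in the last term of \eqref{eq:error}, we obtain
\[
\gamma_{ij}(A)\ge\frac{\gamma_{ij}(z)}2+\frac{\theta_{ij}^2}{8\eps}-\frac{\theta_{ij}^2}{16\eps}-\frac{(16+32\Lambda)\eps}{w_{ij}}.
\]
The theorem follows because $16+32\Lambda\le3000\log n$.
\end{proof}

The case $z_i=w_i\one$ can be implemented truthfully in expectation.
Fix $\eps$ in advance.
Replace agent $i$'s report by a vector $v_i$ that maximizes the inner product with that report subject to $\|v_i\|_2\le1$ and $\|v_i\|_\infty\le\eps$, and run the construction on these vectors.
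Since $\E X=x$, the agent's expected bundle depends on her report only through the term $w_i(1-w_i)v_i/(4\eps)$, so honest reporting maximizes her expected utility.
If the normalized utilities satisfy the hypotheses of Theorem~\ref{thm:mixed}, including the bound on $\theta_{ij}$, then $v_i=u_i$ and every possible outcome is WEF.

\section{Non-Existence}\label{sec:lower}

In this section, we show that our conditions are tight.
Call a positive vector $\beta\in\R^M$ \emph{generic} if $\beta(S)/w_i\ne\beta(S')/w_j$ for all $i,j\in N$ and all disjoint sets $S,S'$ that are not both empty.
This excludes only finitely many hyperplanes, so there are generic vectors arbitrarily close to $\one$.

We begin with a bound that holds for every weight vector.

\begin{theorem}\label{thm:lower}
For every $n\ge64$ and every weight vector, there is an instance with goods and no WEF allocation in which $u_i(M)=1$, $u_i(g)\le9w_{\min}/\log n$, and $\delta_{ij}\ge1/7$ for all $i\ne j$ and all $g$.
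\end{theorem}

\begin{proof}
Assume that $w_1=w_{\min}$.
Let $q=\lceil\log_2n\rceil$ and $r=\lfloor\log_2n\rfloor$.
Give the agents distinct labels $a_i\in\mathbb F_2^q$ such that $a_1=0$ and the labels include an entire $r$-dimensional subspace $V$.
Each item $g$ has a type $\tau(g)\in\mathbb F_2^q$.
Fix a generic $\beta\in[1,1.01]^M$.
Before normalization, the utilities are
\[
u_i(g)=\begin{cases}\beta(g)&\text{if }a_i\cdot\tau(g)=0,\\ \beta(g)/2&\text{otherwise.}\end{cases}
\]
In particular, $u_1=\beta$.

We claim that no WEF allocation exists if $1\le m\le r/(3w_{\min})$, regardless of the types.
Suppose that $A$ is WEF.
For every $i$, we have
\[
w_i\beta(A_1)/2\le w_iu_i(A_1)\le w_1u_i(A_i)\le w_1\beta(A_i).
\]
Summing over $i$ gives $|A_1|\le\beta(A_1)\le2w_1\beta(M)\le2.02\,w_1m<r$.
Hence some nonzero vector of $V$ is orthogonal to the types of all items in $A_1$.
The agent $i\ne1$ with this label has $u_i(A_1)=\beta(A_1)$.
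Since agents $i$ and $1$ do not envy each other,
\[
\frac{\beta(A_i)}{w_i}\ge\frac{u_i(A_i)}{w_i}\ge\frac{u_i(A_1)}{w_1}=\frac{\beta(A_1)}{w_1}\ge\frac{\beta(A_i)}{w_i}.
\]
Equality holds throughout, so $A_1$ is empty by genericity.
But then agent $1$ envies any agent with a nonempty bundle, which proves the claim.

Now let $m$ be the largest multiple of $2^q$ that is at most $r/(3w_{\min})$.
As $r\ge6$ and $1/w_{\min}\ge n>2^{q-1}$, this multiple is positive, and so $m\ge r/(6w_{\min})$.
Use every type equally often.
Each agent's total utility is at least $3m/4$.
After normalization, every item is thus worth at most $1.35/m\le9w_{\min}/\log n$, where we use $r\ge\log n$.

For the distances, first take $\beta=\one$.
Agent $1$ then values each item at $1/m$.
Every other agent values half of the items at $4/(3m)$ and the rest at $2/(3m)$, and any two such agents differ on exactly half of the items.
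Hence $\delta_{ij}=1/6$ for all $i\ne j$.
Restoring $\beta$ changes each normalized utility by at most one percent, so $\delta_{ij}\ge1/6-0.01>1/7$.
\end{proof}

The claim in this proof applies almost surely if the types and the values $\beta(g)\in[1,1.01]$ are drawn independently and uniformly.
After scaling into $[0,1]$, this distribution has constant $\mu$ and $\delta$.
Therefore, the order $\log n/w_{\min}$ in Corollary~\ref{cor:random} is also optimal for every weight vector.
In particular, the saving of a factor $\log\log n$ achieved by \citet{MS21} and \citet{MSY25} cannot follow from disagreement alone.

Our remaining examples have equal weights and rely on the following observation.

\begin{lemma}\label{lem:tie}
Suppose that the weights are equal and that $u_i=\beta+v_i$ is positive for every $i$, where $\beta$ is generic.
In an envy-free allocation, no two distinct agents $i,j$ satisfy both $v_i(A_i)=v_i(A_j)$ and $v_j(A_i)=v_j(A_j)$.
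\end{lemma}

\begin{proof}
Otherwise, envy-freeness gives $\beta(A_i)=\beta(A_j)$.
Both bundles are then empty, and their owners envy any agent with a nonempty bundle.
\end{proof}

We next show that the conditions on $D_{ij}$ and $\theta_{ij}$ remain tight for arbitrarily small items.

\begin{theorem}\label{thm:scales}
For all sufficiently large $n$ and all $m\ge n\log n$, there is an instance with equal weights, $m$ goods, and no envy-free allocation such that, for all $i\neq j$:
\begin{enumerate}
\item[(a)] under the normalization of Theorem~\ref{thm:goods}, $\eps=\Theta(1/m)$ and $D_{ij}=\Omega(\eps n\log n)$;
\item[(b)] under the normalization of Theorem~\ref{thm:mixed}, $\eps=\Theta(1/\sqrt m)$ and $\theta_{ij}^2=\Omega(\eps^2n\log n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the Gilbert--Varshamov bound, for some even $d=\Theta(\log n)$ there are $n$ binary words of length $d/2$ at pairwise Hamming distance at least $d/8$.
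Appending to each word its complement gives sets $T_1,\dots,T_n\subseteq\{1,\dots,d\}$ of size $d/2$ with $|T_i\triangle T_j|\ge d/4$.
Let $\eta>0$ be a small constant with $\eta d\le\log n$.
Create $\lfloor\eta n\rfloor$ \emph{special} items of each of $d$ types, and add further items until there are $m$.
Let $v_i(g)=1$ if $g$ is special and its type lies in $T_i$, and $v_i(g)=0$ otherwise.
Set $u_i=\beta+v_i$.

For $\beta=\one$, all agents have the same total utility $\Theta(m)$ and the same Euclidean norm $\Theta(\sqrt m)$.
Any two of them assign different values, $1$ and $2$, to $\Theta(n\log n)$ items.
This gives (b).
For (a), write $D_{ij}=\sum_g\bigl(a_g\log(a_g/a'_g)-a_g+a'_g\bigr)$ with $a=u_i+p$ and $a'=u_j+p$ after normalization.
Every summand is nonnegative, and it is $\Omega(1/m)$ wherever the two agents differ.
By continuity, both estimates persist for a generic $\beta$ close enough to $\one$.

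In any allocation, at least $n/2$ agents hold at most $s=\lfloor2\eta d\rfloor$ special items each.
The number of possible vectors of type counts for these agents is
\[
\binom{d+s}{s}\le\Bigl(e+\frac{e}{2\eta}\Bigr)^{2\eta d}\le\sqrt n
\]
if $\eta$ is small enough.
Two agents therefore have the same counts, and the allocation is not envy-free by Lemma~\ref{lem:tie}.
\end{proof}

We close with two further limitations, proved in Appendix~\ref{app:lower}.
The first implies that $\delta_{ij}^2$ in Theorem~\ref{thm:goods} cannot be replaced by $\delta_{ij}^\kappa$ for any $\kappa<3/2$.

\begin{proposition}\label{prop:exponent}
For all sufficiently large $n$, there is an instance with goods, equal weights, and no envy-free allocation in which $u_i(M)=1$, $u_i(g)=O(n^{-5/2})$, and $\delta_{ij}\ge1/(10n)$ for all $i\ne j$ and all $g$.
\end{proposition}

The second shows that a large fractional margin does not suffice by itself.

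\begin{proposition}\label{prop:margin}
For every integer $c\ge1$, there is an instance with $O(c^{28})$ agents, equal weights, and utilities in $(0,3]$ that has no envy-free allocation, although some fractional allocation $z$ satisfies $\ip{u_i}{z_i-z_j}\ge c$ for all $i\ne j$.
\end{proposition}

\section{Conclusion and Future Work}

We have shown that small items and pairwise disagreement guarantee exact weighted envy-freeness, with no randomness in the utilities.
For a fixed small level of disagreement, the critical item size is $\Theta(w_{\min}/\log n)$ for every weight vector.
For equal weights, our relative entropy and Euclidean conditions are optimal at every scale.

Several questions remain.
The most immediate is the correct exponent of the total variation distance, which lies between $3/2$ and $2$.
Another is whether the bound on item values can depend on the agent, so that agent $i$ need only find each item small compared with her own weight $w_i$.
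Finally, our allocations need not be Pareto optimal, and it would be useful to identify a form of disagreement under which efficiency can be guaranteed as well.

\appendix

\section{Proof of Lemma~\ref{lem:rounding}}\label{app:rounding}

Regard a fractional allocation as a vector indexed by the entries $e\in N\times M$.
Regard a test $(j,h)$ as such a vector too, equal to $h$ on agent $j$'s entries and zero elsewhere.
Let $\alpha=1/34$, and define
\[
F_h(y)=\alpha\ip{h}{y-x}+\alpha\sum_eh_e^2\bigl(y_e(1-y_e)-x_e(1-x_e)\bigr),
\qquad
\Phi(y)=\sum_h\exp F_h(y),
\]
where the last sum ranges over the tests.
Note that $\Phi(x)\le n^2$.
Starting from $y=x$, we take random steps of mean zero, none of which increases $\Phi$.
An entry is \emph{floating} if $0<y_e<1$.
Only floating entries are ever changed.

\subsection{Choosing a Direction}

Suppose that there are $f\ge8$ floating entries.
Let $\lambda_h=\exp F_h(y)$, $r_h=\nabla F_h(y)$, and $q_h(v)=\sum_eh_e^2v_e^2$.
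Then $|r_{h,e}|\le2\alpha|h_e|$, and
\[
F_h(y+v)=F_h(y)+\ip{r_h}{v}-\alpha q_h(v).
\]
Let $V$ be the space of vectors $v$ supported on the floating entries that satisfy:
\begin{itemize}
\item $\sum_jv_{(j,g)}=0$ for every item $g$;
\item $\sum_{g\in S}u_j(g)v_{(j,g)}=0$ for every agent $j$ and each of her cells $S$ in which she has more than $8$ floating entries;
\item $\sum_h\lambda_h\ip{r_h}{v}=0$.
\end{itemize}
An item with a floating entry has at least two, so the first family contains at most $f/2$ nontrivial equations.
The second contains at most $f/8$.
Hence $\dim V\ge f-f/2-f/8-1\ge f/4$.

Let $d_e=\sum_h\lambda_hh_e^2$ and $Q(v)=\sum_h\lambda_hq_h(v)=\sum_ed_ev_e^2$.
We claim that some nonzero $v\in V$ satisfies
\begin{equation}\label{eq:direction}
\sum_h\lambda_h\ip{r_h}{v}^2\le16\alpha^2Q(v).
\end{equation}
If $Q(v)=0$ for a nonzero $v\in V$, then both sides vanish for this $v$.
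Otherwise, take a basis $v^1,\dots,v^{\dim V}$ of $V$ that is orthonormal with respect to $Q$.
The vectors $(\sqrt{d_e}\,v_e^l)_e$ are orthonormal in the usual sense, and $r_{h,e}=0$ whenever $d_e=0$.
By Bessel's inequality,
\[
\sum_l\sum_h\lambda_h\ip{r_h}{v^l}^2
\le\sum_h\lambda_h\sum_{\substack{e\text{ floating}\\ d_e>0}}\frac{r_{h,e}^2}{d_e}\le4\alpha^2f.
\]
As there are at least $f/4$ basis vectors, one of them satisfies \eqref{eq:direction}.
In both cases, $v$ can be found by linear algebra.

Scale $v$ so that $\|v\|_1=1$.
Then $q_h(v)\le1$ and $|\ip{r_h}{v}|\le2\alpha$.
For $|s|\le1$, we use $e^\xi\le1+\xi+\xi^2$, valid for $|\xi|\le1$, with $\xi=s\ip{r_h}{v}-\alpha s^2q_h(v)$.
This gives
\begin{align*}
\Phi(y+sv)-\Phi(y)
&\le\sum_h\lambda_h\Bigl(s\ip{r_h}{v}-\alpha s^2q_h(v)+2s^2\ip{r_h}{v}^2+2\alpha^2s^2q_h(v)\Bigr)\\
&\le s^2\bigl(-\alpha+32\alpha^2+2\alpha^2\bigr)Q(v)=0,
\end{align*}
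where the second inequality uses \eqref{eq:direction} and the last equation defining $V$.

\subsection{The Algorithm and Its Guarantees}

Let $s_+$ and $s_-$ be the largest numbers in $(0,1]$ for which $y+s_+v$ and $y-s_-v$, respectively, have all entries in $[0,1]$.
Move to the first point with probability $s_-/(s_++s_-)$ and to the second otherwise.
Repeat until fewer than $8$ entries are floating.
Then give each item $g$ that is still shared to a random agent, choosing $j$ with probability $y_{(j,g)}$.

If $\min(s_+,s_-)<1$, the shorter move has probability at least $1/2$ and makes an entry integral.
The expected number of such steps is therefore at most $2nm$.
In every other step, $\|y\|_2^2$ increases in expectation by $\|v\|_2^2\ge1/(nm)$.
This quantity is at most $m$ and never decreases in expectation, so the expected number of these steps is at most $nm^2$.
Since $y$ is a bounded martingale, $\E X=x$.

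For (a), the sum $\sum_{g\in S}u_j(g)y_{(j,g)}$ stays fixed until agent $j$ has at most $8$ floating entries in $S$.
Afterwards, only those entries of the sum change, each by at most $1$ in total.

For (b), consider $y$ just before the final assignment.
We have $\exp F_h(y)\le\Phi(y)\le n^2$, and hence
\[
\ip{h}{y-x}\le\sum_eh_e^2x_e+68\log n.
\]
The final assignment changes the left-hand side by less than $8$.
\qed

\section{Proofs of Propositions~\ref{prop:exponent} and~\ref{prop:margin}}\label{app:lower}

\begin{proof}[Proof of Proposition~\ref{prop:exponent}]
Take $k=\lfloor n^{5/2}/64\rfloor$ special items and $k$ plain items.
Let $v_i$ equal $i/n$ on special items and $0$ on plain items, and set $u_i=\beta+v_i$ before normalization.
For $\beta=\one$, the special items make up a fraction $(1+i/n)/(2+i/n)$ of agent $i$'s total utility, so $\delta_{ij}\ge1/(9n)$.
Choose a generic $\beta$ so close to $\one$ that $\delta_{ij}\ge1/(10n)$ and $\|\beta-\one\|_1<1/n$.
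Normalized item values are $O(1/k)$.

Suppose that $A$ is envy-free.
It is also envy-free for $\beta=\one$, because in that instance any positive envy is at least $1/n$.
Let $s_i$ be the number of special items in $A_i$.
For $i<n$, put $d_i=s_{i+1}-s_i$ and $a_i=|A_i|-|A_{i+1}|$.
Since agents $i$ and $i+1$ do not envy each other,
\[
\frac in\,d_i\le a_i\le\frac{i+1}n\,d_i.
\]
Thus $d_i\ge0$, and Lemma~\ref{lem:tie} gives $d_i\ge1$.
It follows that $a_i/d_i\in[i/n,(i+1)/n]$.

At most $n/16$ fractions in $(0,1]$ have denominator at most $\sqrt n/4$, and each lies in at most two of these intervals.
Hence $d_i>\sqrt n/4$ for all but at most $n/8$ indices.
Every $i>n/2$ therefore has $s_i\ge(n/4)(\sqrt n/4)$.
This gives $k=\sum_is_i\ge n^{5/2}/32$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:margin}]
Let $k=9c^2+2$, let $H=2^q$ be the smallest power of two that is at least $64c^2k^6$, and let $\eta=1/(4k\sqrt H)$.
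There are $H$ \emph{contested} items, identified with $\mathbb F_2^q$.
There are two kinds of agents.
\begin{itemize}
\item For each $l\in\{1,\dots,k\}$, one agent has \emph{rank} $l$, and her vector $v_i$ equals $l\eta$ on every contested item.
\item For each nonzero $a\in\mathbb F_2^q$ and each $\sigma\in\{-1,1\}$, there are $H+1$ agents of rank $0$ with $v_i(g)=\sigma(-1)^{a\cdot g}$ on contested items.
Each of them also has $c$ \emph{private} items on which her vector equals $1$.
\end{itemize}
We add a sufficiently large number of \emph{plain} items.
All unspecified values $v_i(g)$ are zero, and $u_i=\beta+v_i$ for a generic $\beta\in(1,2)^M$.
The number of agents is $k+2(H^2-1)=O(c^{28})$.

Write $l_i$ for the rank of agent $i$, and let $\kappa=\eta H/k^2\ge2c$.
To define $z$, give agent $i$ her private items, if any, and a fraction $l_i/k^2$ of each contested item.
Share the rest of each contested item equally.
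Divide the plain items so that $\ip{\beta}{z_i}+\kappa l_i^2/2$ is the same for all $i$, which is possible if there are enough of them.
For an agent of rank $0$, the values $v_i(g)$ sum to zero over the contested items.
Hence, for all $i\ne j$,
\[
\ip{u_i}{z_i-z_j}=\frac\kappa2(l_i-l_j)^2+\begin{cases}c&\text{if }l_i=0,\\0&\text{otherwise,}\end{cases}
\]
which is at least $c$.

Now suppose that $A$ is envy-free.
By Lemma~\ref{lem:tie}, the $k$ agents of positive rank hold distinct numbers of contested items.
Let $j$ be the one who holds the second largest number, let $S$ be her set of contested items, and let $s=|S|$.
Then $9c^2\le s\le H/2$.
By Parseval's identity,
\[
\sum_{a\ne0}\Bigl(\sum_{g\in S}(-1)^{a\cdot g}\Bigr)^2=Hs-s^2\ge\frac{Hs}2.
\]
Thus, for some pair $(a,\sigma)$, all $H+1$ corresponding agents have $v_i(S)\ge\sqrt{s/2}$.
One of them, say $i$, holds no contested item.
Adding the two envy-freeness inequalities between $i$ and $j$ cancels $\beta$ and yields
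\[
\sqrt{s/2}\le v_i(A_j)+v_j(A_i)\le v_i(A_i)+v_j(A_j)\le c+k\eta s\le\frac{\sqrt s}3+\frac{\sqrt s}4,
\]
a contradiction.
\end{proof}

\end{document}
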